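\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Uniqueness of transition semi-waves]{A short proof of the uniqueness of transition semi-waves of reaction diffusion equations with free boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the free boundary problem
\[
u_t=u_{xx}+f(t,x,u)\ \ (x<h(t)),\quad u(t,h(t))=0,\quad h'(t)=-\mu u_x(t,h(t)).
\]
Liang and Zhou proved that a bounded transition semi-wave is the semi-wave in three cases: homogeneous equations, and logistic equations that are almost periodic in time or in space. We give one short proof for all three. Every nodal domain of the difference of two transition semi-waves must reach a free boundary, and by planar topology this prevents the two free boundaries from crossing. Uniqueness up to translation follows, and the wave then inherits the recurrence of the medium. No existence theorem for semi-waves is used.
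\end{abstract}

\maketitle

\section{Introduction}

Traveling waves have been the basic description of spreading in reaction diffusion equations since \cite{F,KPP}. In heterogeneous media their role is played by the transition waves of Berestycki and Hamel \cite{BH}. Du and Lin \cite{DLi} proposed to represent the edge of a spreading population by a free boundary. The corresponding waves, called semi-waves, are entire solutions of
\begin{equation}\label{eq}
\left\{
\begin{aligned}
&u_t=u_{xx}+f(t,x,u), && t\in\R,\ x<h(t),\\
&u(t,h(t))=0,\quad h'(t)=-\mu u_x(t,h(t)), && t\in\R,
\end{aligned}
\right.
\end{equation}
with a constant $\mu>0$. Semi-waves were constructed in \cite{DLo} for monostable, bistable and combustion nonlinearities $f(u)$, and in \cite{DGP,DLiang} for periodic logistic equations. Li, Liang and Shen \cite{LLS} treated time almost periodic media, and Liang \cite{L} treated space almost periodic media. For time periodic monostable equations without the KPP condition, see the recent paper \cite{DMW}.

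Write $\Omega_h=\{(t,x)\in\R^2:x<h(t)\}$. All solutions are classical: $h\in C^1(\R)$, $u\in C^{1,2}(\Omega_h)$, and $u,u_x$ are continuous on $\overline{\Omega}_h$. The following notion is due to Liang and Zhou \cite{LZ}.

\begin{definition}\label{def}
Let $p$ be a positive solution of $p_t=p_{xx}+f(t,x,p)$ in $\R^2$. A solution $(u,h)$ of \eqref{eq} with $u>0$ in $\Omega_h$ is a \emph{transition semi-wave connecting $p$ and $0$} if $(u-p)(t,h(t)-y)\to0$ as $y\to+\infty$, uniformly in $t\in\R$. It is \emph{bounded} if $u$ is bounded.
\end{definition}

Our purpose is to give a simpler proof of their main theorem.

\medskip
\noindent{\bf Main result.} {\it In each of the following cases, a bounded transition semi-wave connecting $p$ and $0$ is a semi-wave (almost periodic in Cases 2 and 3), and it is unique up to translation.
\begin{enumerate}
\item $f=f(u)\in C^1([0,1])$, $f(0)=f(1)=0$, $f'(1)<0$, $f<0$ on $(1,\infty)$, and $p\equiv1$.
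\item $f=u(c(t)-u)$, where $c$ is almost periodic with positive mean, and $p(t)$ is the positive almost periodic solution of $p'=p(c-p)$.
\item $f=u(a(x)-u)$, where $a$ is positive and almost periodic, and $p(x)$ is the positive almost periodic solution of $p''+p(a-p)=0$.
\end{enumerate}}
\medskip

In Case 1, \cite{LZ} assumes in addition that a semi-wave exists. We do not need this assumption.

The proof in \cite{LZ} treats the cases separately. In Case 1, a phase plane analysis and upper and lower solutions of Fife--McLeod type \cite{FM,DMZ} show that $h(t)-c^*t$ is bounded, where $c^*$ is the semi-wave speed. Sliding arguments then identify the solution. Case 2 relies on the part metric lemmas of \cite{LLS}. Case 3 is deduced from \cite[Theorem 1.1]{L}, whose proof constructs a maximal entire solution with the help of zero number theory.

Here all three cases come from one uniqueness theorem. We slide a wave only against a function having the \emph{same} free boundary, so the distance between two free boundaries never has to be estimated. The tools are the weak maximum principle, linear parabolic estimates, Sard's theorem on the line, and the fact that interlaced paths in a half-plane meet. We use no initial value problem, no comparison principle for free boundaries, no zero number theorem, and no result of \cite{LZ,LLS,L}.

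Several ideas are borrowed. The sliding method is due to Berestycki and Nirenberg \cite{BN}, and our treatment of the region near the stable state follows \cite{BH}, as does that of \cite{LZ}. Combining the maximum principle on nodal domains with planar topology is the classical approach to the lap number, going back to Nickel \cite{N} and Matano \cite{M}; for zero number arguments with free boundaries see \cite{DLZ,L}. Division by $p$ is a standard normalization. Deducing almost periodicity from uniqueness for the limit equations is also classical \cite{Fi}, and was done for semi-waves in \cite{L}. Our contribution is the way these ideas are combined in Section 4.

Section 2 contains the definitions, the precise statements and the reduction to a single equation. Section 3 gives the a priori estimates. Uniqueness is proved in Section 4, and the main result is deduced in Section 5.

\section{Preliminary: Definitions, notations and results}

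We begin with the homogeneous case, under the hypothesis
\begin{equation}\label{f}
\begin{gathered}
f\in C([0,\infty))\cap C^1([0,1]),\quad f(0)=f(1)=0,\\
f'(1)<0,\quad f<0\ \text{ on }(1,\infty).
\end{gathered}
\end{equation}
A \emph{semi-wave} is a solution of the form $u=q(h(t)-x)$, $h(t)=c^*t+h(0)$, where $c^*>0$ and $q\in C^2([0,\infty))$ satisfy
\begin{equation}\label{ode}
\begin{gathered}
q''-c^*q'+f(q)=0\ \text{ and }\ q>0\ \text{ in }(0,\infty),\\
q(0)=0,\quad \mu q'(0)=c^*,\quad q(+\infty)=1.
\end{gathered}
\end{equation}

\begin{theorem}\label{homo}
Assume \eqref{f}. Then \eqref{ode} has at most one solution $(c^*,q)$, and every bounded transition semi-wave connecting $1$ and $0$ is a semi-wave.
\end{theorem}

Next we turn to Cases 2 and 3. Recall that a continuous function $p$ on $\R$ is almost periodic if, for every $\delta>0$, the set of $\tau$ with $\sup|p(\cdot+\tau)-p|\le\delta$ is relatively dense.

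\begin{definition}[\cite{LLS,L,LZ}]\label{ap}
A transition semi-wave connecting $p$ and $0$ is a \emph{time almost periodic semi-wave} if $u(t,x)=q(t,x-h(t))$ and $h'$ is almost periodic. It is a \emph{space almost periodic semi-wave} if $u(t,x)=q(h(t),x-h(t))$, $h(\pm\infty)=\pm\infty$, and $h'\circ h^{-1}$ is almost periodic. In both cases $q(r,\xi)\in C^{1,2}(\R\times(-\infty,0])$ is required to be almost periodic in $r$, uniformly for $\xi\le0$.
\end{definition}

\begin{theorem}\label{time}
In Case 2, every bounded transition semi-wave connecting $p$ and $0$ is a time almost periodic semi-wave, and any two differ by a translation in $x$.
\end{theorem}

\begin{theorem}\label{space}
In Case 3, every bounded transition semi-wave connecting $p$ and $0$ is a space almost periodic semi-wave, and any two differ by a translation in $t$.
\end{theorem}

An almost periodic semi-wave is itself a bounded transition semi-wave. So these theorems identify $(u,h)$ with a translate of the semi-wave of \cite{LLS} or \cite{L}. In particular, nothing is lost by writing the parabolic class $C^{1,2}$ in Definition \ref{ap}, where \cite{LZ} writes $C^2$.

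We now put the three cases in one form. Set $U=u/p$, and let $g=f$ in Case 1 and $g(U)=U(1-U)$ in Cases 2 and 3. By the equation for $p$, problem \eqref{eq} becomes
\begin{equation}\label{N}
\left\{
\begin{aligned}
&LU:=U_t-U_{xx}-bU_x=p\,g(U)\ \text{ in }\Omega_h,\qquad b:=2p_x/p,\\
&U(t,h(t))=0,\quad h'(t)=-\mu\,(pU_x)(t,h(t)).
\end{aligned}
\right.
\end{equation}
We study \eqref{N} for any $g$ satisfying \eqref{f} and any $p$ such that
\begin{equation}\label{P}
\begin{gathered}
p=p(t)\ \text{ or }\ p=p(x),\qquad \inf p>0,\\
p\text{ and }p_x\text{ are bounded and Lipschitz}.
\end{gathered}
\end{equation}
We check \eqref{P} for Cases 2 and 3 in Section 5. A constant $p$ is counted as $p=p(t)$.

A \emph{wave} is a bounded solution $(U,h)$ of \eqref{N}, positive in $\Omega_h$, such that $U(t,h(t)-y)\to1$ as $y\to+\infty$ uniformly in $t$. Its \emph{translates}, for $s\in\R$, are the waves
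\[
\begin{aligned}
U^s(t,x)&=U(t,x-s), & h^s(t)&=h(t)+s &&\text{if }p=p(t),\\
U^s(t,x)&=U(t+s,x), & h^s(t)&=h(t+s) &&\text{if }p=p(x).
\end{aligned}
\]

\begin{theorem}\label{unique}
If $g$ satisfies \eqref{f} and $p$ satisfies \eqref{P}, then any two waves are translates of each other.
\end{theorem}

\section{Properties of transition semi-waves}

\subsection{Some known results}

We need the weak maximum principle for functions that may have corners. Fix $T\in\R$. Neighborhoods and boundaries are taken relative to $\Pi_T=\{(t,x):t\le T\}$. We say that $L\zeta\ge F$ holds at a point $P$ \emph{in the barrier sense} if there is a $C^{1,2}$ function $\bar\zeta\ge\zeta$ near $P$ with $\bar\zeta(P)=\zeta(P)$ and $L\bar\zeta(P)\ge F(P)$.

\begin{lemma}\label{mp}
Let $G$ be open in $\Pi_T$, and let $\zeta\in C(\overline G)$ be bounded, with $\zeta\ge0$ on $\partial G$. Suppose that, for some constant $\lambda>0$, we have $L\zeta\ge-\lambda\zeta$ in the barrier sense at every point of $G$ where $\zeta<0$. Then $\zeta\ge0$ in $G$.
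\end{lemma}

\begin{proof}
Let $\omega=\sqrt{1+x^2}+T-t$, so that $|L\omega|\le C$. Suppose $\zeta(P_0)<0$. For small $\varepsilon>0$, the function $\zeta+\varepsilon\omega$ attains a negative minimum at some $P\in G$. Then $\bar\zeta+\varepsilon\omega$ has a local minimum at $P$, so $L(\bar\zeta+\varepsilon\omega)(P)\le0$. Hence
\[
0\le L\bar\zeta(P)+\lambda\zeta(P)\le C\varepsilon+\lambda\big(\zeta(P_0)+\varepsilon\omega(P_0)\big),
\]
which is false for small $\varepsilon$.
\end{proof}

Since $T$ is arbitrary, the lemma also applies to open subsets of $\R^2$. The next lemma collects the local $L^q$ and Schauder estimates \cite[Chapter IV]{LSU}. H\"older norms are global and include the supremum norm.

\begin{lemma}\label{linear}
Let $w$ be a bounded classical solution of $w_t=w_{yy}+Aw_y+F$ in $\R\times(0,\infty)$ with $w(t,0)=0$, where $A,F$ are bounded and continuous. Let $0<\alpha<1$. Then $w,w_y\in C^{\alpha/2,\alpha}(\R\times[0,\infty))$. If $A,F$ also belong to this space, then $w\in C^{1+\alpha/2,2+\alpha}(\R\times[0,\infty))$.
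\end{lemma}

Finally, we recall a familiar consequence of the Jordan curve theorem.

\begin{lemma}\label{jordan}
Let $s_1<s_2<s_3<s_4$. In the half-plane $\{(t,y):y\ge0\}$, every path from $(s_1,0)$ to $(s_3,0)$ meets every path from $(s_2,0)$ to $(s_4,0)$.
\end{lemma}

\subsection{Estimates for waves}

From now on $g$ and $p$ are as in Theorem \ref{unique}. Fix $\Lambda,\delta>0$ and $\theta\in(0,\frac12]$ such that
\begin{equation}\label{const}
|p\,g'|\le\Lambda\ \text{ on }[0,1],\qquad p\,g'\le-\delta\ \text{ on }[1-\theta,1].
\end{equation}

\begin{proposition}\label{est}
Let $(U,h)$ be a wave and put $y=h(t)-x$. There are constants $\kappa\in(0,1]$ and $B,K>0$ such that, in $\Omega_h$:
\begin{enumerate}
\item[(i)] $\kappa\min\{y,1\}\le U\le1$, $\ \kappa\le h'\le1/\kappa$, and $U\ge1-\theta$ for $y\ge B$;
\item[(ii)] $(L+\Lambda)e^{\pm Ky}\le0$;
\item[(iii)] $w(t,y):=U(t,h(t)-y)$ belongs to $C^{1+\alpha/2,2+\alpha}(\R\times[0,\infty))$ for $0<\alpha<1$. In particular, $U_t$ and $U_x$ are bounded.
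\end{enumerate}
\end{proposition}

\begin{proof}
Let $\varepsilon>0$. On the set $\{U>1+\varepsilon\}$, the function $L(1+\varepsilon-U)=-pg(U)$ has a positive lower bound. Lemma \ref{mp} with small $\lambda$ gives $U\le1+\varepsilon$. Thus $U\le1$, and so $|LU|\le\Lambda U\le\Lambda$.

Positivity of $U$ gives $h'\ge0$. For a function $\psi$ of $y$ we have
\[
L\psi=(h'+b)\psi'-\psi''.
\]
Take $\psi=2(1-e^{-My})$ on the strip $0<y<1/M$. Then $\psi\ge U$ on the boundary of the strip. For large $M$,
\[
L\psi\ge 2e^{-1}M(M-\sup|b|)\ge\Lambda+1,
\]
so $L(\psi-U)\ge1\ge-(\psi-U)$. By Lemma \ref{mp}, $U\le\psi\le2My$ in the strip. Hence $h'$ is bounded, and (ii) holds as soon as $K^2\ge K\sup|h'+b|+\Lambda$.

Choose $B$ with $U\ge1-\theta\ge\frac12$ for $y\ge B$. On the strip $0<y<B$ take $\psi=\frac12e^{-KB}(e^{Ky}-1)$. Then $(L+\Lambda)(U-\psi)\ge0$ by (ii), and $U\ge\psi$ on the boundary. Lemma \ref{mp} gives $U\ge\psi\ge\frac12Ke^{-KB}y$ in the strip. This bounds both $U$ and $h'$ from below, and proves (i).

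The function $w$ solves $w_t=w_{yy}-(h'+b)w_y+pg(w)$, with $b$ and $p$ evaluated at $(t,h(t)-y)$. By Lemma \ref{linear}, $w$ and $w_y$ are H\"older continuous, and hence so is $h'=\mu p\,w_y(\cdot,0)$. The second part of that lemma now gives (iii).
\end{proof}

\section{Proof of Theorem \ref{unique}}

Let $(U,h)$ and $(V,k)$ be waves, and put
\[
m=\min\{h,k\},\qquad H_T=\{(t,x):t\le T,\ x\le m(t)\}.
\]
The map $(t,x)\mapsto(t,m(t)-x)$ is a homeomorphism of $H_T$ onto a closed quadrant. Thus the components of an open subset of $H_T$ are open in $H_T$ and path connected.

\subsection{Nodal domains reach the free boundary}

\begin{lemma}\label{nodal}
For every $T\in\R$, each component of $\{U>V\}\cap H_T$ contains a point of the form $(t,m(t))$.
\end{lemma}

\begin{proof}
Suppose that a component $G$ contains no such point. Then $G$ is open in $\Pi_T$, and $U=V$ on $\partial G$. Let $y=k(t)-x$ and $E=\{t\le T,\ y\ge0\}$. Define
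\[
W=U\ \text{ in }G,\qquad W=V\ \text{ in }E\setminus G.
\]
Then $W$ is continuous, $V\le W\le1$, and $W=0$ for $y=0$. At each point of $E$ with $y>0$, the function $W$ is touched from below by a solution of the equation: by $U$ at points of $G$, and by $V$ at the other points. So for $s>0$ the function $\zeta_s=V^s-W$ satisfies, in the barrier sense,
\begin{equation}\label{zeta}
L\zeta_s\ge p\,\big(g(V^s)-g(W)\big)\quad\text{in }E\cap\{y>0\}.
\end{equation}
Let $\kappa,B,K$ be the constants of Proposition \ref{est} for $(V,k)$. Since $k^s\ge k+\kappa s$, we have
\begin{equation}\label{shift}
\begin{aligned}
&V^s\ge\eta_s:=\kappa\min\{\kappa s,1\}>0&&\text{for }y=0,\\
&V^s\ge1-\theta&&\text{for }y+\kappa s\ge B.
\end{aligned}
\end{equation}
We shall show that $S=\{s>0:\zeta_s\ge0\text{ in }E\}$ is all of $(0,\infty)$.

\smallskip
\noindent\emph{Step 1: If $s>0$ and $V^s\ge1-\theta$ wherever $\zeta_s<0$, then $s\in S$.}
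At a point where $\zeta_s<0$ we have $1-\theta\le V^s<W\le1$. There \eqref{const} and \eqref{zeta} give $L\zeta_s\ge-\delta\zeta_s$, so Lemma \ref{mp} applies. In particular, by \eqref{shift}, $S$ contains every $s\ge B/\kappa$.

\smallskip
\noindent\emph{Step 2: $S$ is open.}
Let $s\in S$. Since $\zeta_s\ge0$, \eqref{const} and \eqref{zeta} give $(L+\Lambda)\zeta_s\ge0$. By Proposition \ref{est}(ii) and \eqref{shift}, Lemma \ref{mp} applies to $\zeta_s-\eta_se^{-Ky}$. Hence
\[
\zeta_s\ge\eta_se^{-KB}\quad\text{in }E\cap\{y\le B\}.
\]
As $V_t$ and $V_x$ are bounded, $\zeta_{s'}\ge0$ on this set for all $s'>0$ close to $s$. For $y\ge B$ we have $V^{s'}\ge1-\theta$. Step 1 gives $s'\in S$.

\smallskip
The set $S$ is also closed in $(0,\infty)$, so $S=(0,\infty)$. Letting $s\to0$ we obtain $V\ge W$, which contradicts $W=U>V$ in $G$.
\end{proof}

By symmetry, the lemma also holds for $\{U<V\}$.

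\subsection{The free boundaries cannot cross}

\begin{proof}[Proof of Theorem \ref{unique}]
For each $t$ let $\sigma(t)$ be the unique $s$ with $k^s(t)=h(t)$. Thus $\sigma=h-k$ if $p=p(t)$, and $\sigma(t)=k^{-1}(h(t))-t$ if $p=p(x)$. By Proposition \ref{est}(i), $\sigma$ is well defined and of class $C^1$.

If $\sigma$ is constant, we may translate $(V,k)$ so that $h\equiv k$. Then $U=V=0$ on $x=m(t)$, and Lemma \ref{nodal} shows that $\{U>V\}$ and $\{U<V\}$ are empty. This is the assertion.

Suppose that $\sigma$ is not constant. By Sard's theorem the interval $\sigma(\R)$ contains a regular value $s$. Replace $(V,k)$ by $(V^s,k^s)$, which replaces $\sigma$ by $\sigma-s$, and put
\[
D=h-k,\qquad Z=U-V.
\]
The zeros of $D$ are those of $\sigma$, and at these points $D'=\sigma'$ or $D'=k'\sigma'$. Therefore \emph{$D$ has a zero, and $D'\ne0$ at every zero}. Note also that $Z(t,m(t))$ has the same sign as $D(t)$ for every $t$.

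\smallskip
\noindent\emph{Step 1: Each zero of $D$ is joined to an earlier boundary point.}
Let $D(\tau)=0$. Then $Z(\tau,m(\tau))=0$, and the free boundary conditions give
\[
D'(\tau)=-\mu\,(pZ_x)(\tau,m(\tau)).
\]
So $Z(\tau,x)$ has the sign of $D'(\tau)$ for $x$ slightly less than $m(\tau)$. Apply Lemma \ref{nodal}, with $T=\tau$, to the component containing these points. We obtain a path $\gamma_\tau$ in $H_\tau$ from $(\tau,m(\tau))$ to some point $(\hat\tau,m(\hat\tau))$, along which $Z$ has the sign of $D'(\tau)$ except at the initial point. In particular, $D(\hat\tau)$ has the sign of $D'(\tau)$, and $\hat\tau<\tau$.

\smallskip
\noindent\emph{Step 2: The paths are nested.}
Let $\tau_0$ be a zero of $D$. The sign of $D$ just before $\tau_0$ is opposite to that of $D'(\tau_0)$, and hence to that of $D(\hat\tau_0)$. So $D$ has a last zero $\tau_1$ in $(\hat\tau_0,\tau_0)$, and $D'(\tau_1)D'(\tau_0)<0$. The paths $\gamma_{\tau_0}$ and $\gamma_{\tau_1}$ start at different points, and after that $Z$ has opposite strict signs on them. They are therefore disjoint, and in particular $\hat\tau_1\ne\hat\tau_0$. Lemma \ref{jordan}, in the coordinates $(t,m(t)-x)$, excludes $\hat\tau_1<\hat\tau_0<\tau_1<\tau_0$. Hence
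\[
\hat\tau_0<\hat\tau_1<\tau_1<\tau_0.
\]

Repeating Step 2, we find infinitely many zeros $\tau_0>\tau_1>\tau_2>\cdots$ of $D$, all greater than $\hat\tau_0$. At their limit $D=D'=0$, a contradiction.
\end{proof}

\section{Proof of Theorems \ref{homo}, \ref{time} and \ref{space}}

Let $(U,h)$ be a wave, and regard $p$ as a function of one variable $r$. Put $t_r=r$ if $p=p(t)$, and $t_r=h^{-1}(r)$ if $p=p(x)$. Define the profile and the speed by
\[
Q(r,y)=U(t_r,h(t_r)-y),\qquad \Gamma(r)=h'(t_r).
\]

\begin{proposition}\label{periods}
For every $\varepsilon>0$ there is $\varepsilon'>0$ with the following property. If $\sup|p(\cdot+\tau)-p|\le\varepsilon'$, then for all $r\in\R$ and $y\ge0$,
\begin{equation}\label{close}
|Q(r+\tau,y)-Q(r,y)|+|\Gamma(r+\tau)-\Gamma(r)|\le\varepsilon.
\end{equation}
\end{proposition}

\begin{proof}
Otherwise \eqref{close} fails for some $\varepsilon>0$ along a sequence $(\tau_n,r_n,y_n)$ with $\sup|p(\cdot+\tau_n)-p|\to0$. For each $r$, the pair
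\[
U\big(t+t_r,\,x+h(t_r)\big),\qquad h(t+t_r)-h(t_r)
\]
is a wave for the coefficient $p(\cdot+r)$. At $t=0$ its free boundary is at $0$, its profile is $Q(r,\cdot)$, and its speed is $\Gamma(r)$.

Pass to a subsequence. By \eqref{P}, the functions $p(\cdot+r_n)$ and $p(\cdot+r_n+\tau_n)$ converge locally uniformly, together with their $x$-derivatives, to the same function $p^*$, which satisfies \eqref{P}. By Proposition \ref{est}, the corresponding waves converge to two solutions of \eqref{N} with coefficient $p^*$. Here the free boundaries converge in $C^1_{\rm loc}(\R)$, and the functions $w$ in $C^{1,2}_{\rm loc}(\R\times[0,\infty))$. The bounds in Proposition \ref{est}(i) and the uniform limit as $y\to\infty$ are preserved, so both limits are waves.

By Theorem \ref{unique} they are translates of each other. Both free boundaries vanish at $t=0$, so the translation is zero. Thus $\Gamma(r_n+\tau_n)-\Gamma(r_n)\to0$, and $Q(r_n+\tau_n,y)-Q(r_n,y)\to0$ locally uniformly in $y\ge0$. The latter convergence is uniform, because $Q(r,y)\to1$ as $y\to\infty$ uniformly in $r$. This is a contradiction.
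\end{proof}

\begin{proof}[Proof of Theorem \ref{homo}]
Here $p\equiv1$, and the waves are exactly the bounded transition semi-waves. Proposition \ref{periods} applies with every $\tau$ and every $\varepsilon$, so $Q=q(y)$ and $\Gamma=c^*$ do not depend on $r$. Hence $u=q(h(t)-x)$ and $h(t)=c^*t+h(0)$. By Proposition \ref{est}, $c^*>0$ and $q\in C^2([0,\infty))$, and substitution in \eqref{eq} gives \eqref{ode}.

Conversely, each solution of \eqref{ode} gives the wave $(q(c^*t-x),c^*t)$. Translation changes neither its speed nor its profile, so $(c^*,q)$ is unique by Theorem \ref{unique}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{time} and \ref{space}]
We first check \eqref{P}. The functions $p,c,a$ are almost periodic, hence bounded. The ratio $\rho=p'/p$ is bounded as well. In Case 2 it equals $c-p$. In Case 3 it satisfies $\rho'=p-a-\rho^2\le C-\rho^2$ on $\R$ for some $C>0$. This forces $|\rho|\le\sqrt C$, since otherwise $\rho$ would blow up at a finite point in one of the two directions.

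By almost periodicity there is $\ell>0$ such that every interval of length $\ell$ contains a point where $p\ge p(0)/2$. Therefore
\[
\inf p\ge\tfrac12\,p(0)\,e^{-\ell\sup|\rho|}>0.
\]
Moreover $p'$ is bounded, and in Case 3 so is $p''$. This proves \eqref{P}.

If $(u,h)$ is a bounded transition semi-wave connecting $p$ and $0$, then $(u/p,h)$ is a wave. Uniqueness up to translation follows from Theorem \ref{unique}. Set
\[
q(r,\xi)=
\begin{cases}
p(r)\,Q(r,-\xi)&\text{in Case 2},\\
p(r+\xi)\,Q(r,-\xi)&\text{in Case 3}.
\end{cases}
\]
Then $u(t,x)=q(t,x-h(t))$ in Case 2, and $u(t,x)=q(h(t),x-h(t))$ in Case 3. By Proposition \ref{est}, $h(\pm\infty)=\pm\infty$, and $q$ is of class $C^{1,2}$ and uniformly continuous.

Given $\varepsilon>0$, take $\varepsilon'\le\varepsilon$ as in Proposition \ref{periods}. The numbers $\tau$ with $\sup|p(\cdot+\tau)-p|\le\varepsilon'$ are relatively dense. For each of them, and for all $r\in\R$ and $\xi\le0$,
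\[
|q(r+\tau,\xi)-q(r,\xi)|\le(1+\sup p)\,\varepsilon,\qquad |\Gamma(r+\tau)-\Gamma(r)|\le\varepsilon.
\]
Thus $q$ is almost periodic in $r$ uniformly for $\xi\le0$, and $\Gamma$ is almost periodic. Since $\Gamma=h'$ in Case 2 and $\Gamma=h'\circ h^{-1}$ in Case 3, all the conditions of Definition \ref{ap} hold.
\end{proof}

\end{document}
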